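# A short proof of Laking's theorem on t-structures with Grothendieck hearts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laking proved that four conditions on a left nondegenerate t-structure in a compactly generated derivator are equivalent: it comes from a pure-injective partial cosilting object; its coaisle is definable; it is homotopically smashing; it is smashing with Grothendieck heart. We give a short proof from textbook facts. It uses no model theory, no theory of functor categories, and no lifting of t-structures to diagram categories.

## 1. Introduction

Throughout, $\mathbb D$ is a strong and stable derivator whose underlying category $\mathcal T=\mathbb D(\mathbf 1)$ is compactly generated. We prove the main theorem of [L] at full strength.

**Theorem** (Laking [L, Theorem 4.6]). *Let $\mathbf t=(\mathcal U,\mathcal V)$ be a left nondegenerate t-structure on $\mathcal T$ with heart $\mathcal G$. The following are equivalent.*

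1. *$\mathbf t$ is given by a pure-injective partial cosilting object $C$.*
2. *$\mathcal V$ is definable.*
3. *$\mathbf t$ is homotopically smashing.*
4. *$\mathbf t$ is smashing and $\mathcal G$ is a Grothendieck category.*

*If $\mathbf t$ is nondegenerate, then "partial cosilting" may be replaced by "cosilting" in (1).*

### Earlier proofs

Laking proves (1)⇒(2)⇒(3)⇒(4)⇒(1). Two steps carry the weight.

* **(1)⇒(2)** is deduced from her characterisation of definable subcategories by closure properties [L, Theorem 3.11]. That result uses coherent reduced products, the theory of definable subcategories of $\mathrm{Mod}\text{-}\mathcal T^c$, and the model-theoretic existence of pure-injective ultrapowers. As she notes, one can instead quote Angeleri Hügel, Marks and Vitória [AMV, Lemma 4.8], who also work through $\mathrm{Mod}\text{-}\mathcal T^c$.
* **(3)⇒(4)** rests on Theorems A and B of Saorín, Šťovíček and Virili [SSV]. They lift $\mathbf t$ to every $\mathbb D(I)$, prove that the lifted heart is equivalent to $\mathcal G^I$, and deduce that $\mathcal G$ has exact directed colimits (axiom AB5).

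Saorín and Šťovíček [SS] later found a second, more general route to Grothendieck hearts. It requires a pure-injective "t-cogenerator" of the coaisle, a description of the heart as a Serre quotient of a functor category, and the AB5 criterion of Positselski and Šťovíček [PS]. These are the simplest proofs I know of.

### What is new

Both heavy steps are replaced by direct arguments.

* **(1)⇒(2)** takes one paragraph. It applies twice the fact that phantom maps into a pure-injective object vanish.
* **AB5** is checked in Grothendieck's lattice form, by taking the homotopy colimit of one explicit triangle. This step does not use compact generation, so it also reproves the AB5 assertion of [SSV, Theorem B] in full.

The remaining steps were already short, and I follow the known arguments. They use two known lemmas that do not involve t-structures. I prove these too, in §4, so that no work is hidden in citations.

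The proof of the theorem is in §3. Section 5 is a supplement that the proof does not use. It obtains Laking's closure characterisation without model theory, and shows that (2)⇔(3) holds for every t-structure.

## 2. Definitions and background

The letters $b,c,d$ always denote compact objects, taken from a small skeleton of $\mathcal T^c$. Subcategories are full and closed under isomorphism.

**t-structures.** As in [L], we have $\mathcal U=\mathcal T^{\le-1}$, $\mathcal V=\mathcal T^{\ge0}$ and $\mathcal G=\mathcal T^{\le0}\cap\mathcal T^{\ge0}$. The cohomology functors are $H^n\colon\mathcal T\to\mathcal G$. We use the elementary properties of t-structures [BBD, §1.3] freely. The t-structure is:

* *left nondegenerate* if $\bigcap_n\Sigma^n\mathcal U=0$, and *nondegenerate* if also $\bigcap_n\Sigma^n\mathcal V=0$;
* *smashing* if $\mathcal V$ is closed under coproducts;
* *homotopically smashing* if $\operatorname{hocolim}X\in\mathcal V$ whenever $I$ is a directed poset and $X\in\mathbb D(I)$ has all its values $X_i$ in $\mathcal V$.

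Put ${}^{\perp_{>0}}C=\{X:\operatorname{Hom}(X,\Sigma^nC)=0\text{ for all }n>0\}$, and define ${}^{\perp_{\le0}}C$ similarly. Then $\mathbf t$ is *given by the partial cosilting object* $C$ if $C\in\mathcal V={}^{\perp_{>0}}C$. The object $C$ is *cosilting* if moreover $\mathcal U={}^{\perp_{\le0}}C$.

**Purity.** A map $f$ is *phantom* if $\operatorname{Hom}(c,f)=0$ for all $c$. It is a *pure monomorphism* if $\operatorname{Hom}(c,f)$ is injective for all $c$. An object $C$ is *pure-injective* if every pure monomorphism out of $C$ splits. Rotating triangles, this says exactly that **every phantom map into $C$ is zero**.

A subcategory is *definable* if, for some set $J$ of maps between compact objects, it equals
$$J^\perp=\{X:\operatorname{Hom}(f,X)=0\text{ for all }f\in J\}.$$
In [L] the conditions are written $\operatorname{Hom}(F,\mathbf yX)=0$, where $\mathbf yX=\operatorname{Hom}(-,X)|_{\mathcal T^c}$ and $F$ is a finitely presented functor. The definitions agree: the functors $F$ are the $\operatorname{coker}\mathbf yg$ for triangles $b\xrightarrow{g}c\xrightarrow{f}d\to\Sigma b$, and $\operatorname{Hom}(\operatorname{coker}\mathbf yg,\mathbf yX)=\operatorname{im}\operatorname{Hom}(f,X)$ by Yoneda's lemma.

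**Textbook facts.** We take the following for granted.

**(N)** A compactly generated triangulated category has products. No proper localising subcategory contains a set of compact generators. Every contravariant cohomological functor to abelian groups that sends coproducts to products is representable. See [N].

**(G)** A cocomplete abelian category has exact directed colimits if and only if
$$B\cap\sum_iM_i=\sum_i(B\cap M_i)$$
for every subobject $B$ and every directed family of subobjects $M_i$ of any object. In that case, preimages commute with directed sums of subobjects. A Grothendieck category has an injective cogenerator. See [St, §§V.1, X.4].

**(D)** Let $I$ be a directed poset and $\pi\colon I\to\mathbf 1$ the projection. The following are basic properties of strong stable derivators [Gr].

* $\mathbb D(I)$ is triangulated and has products and coproducts. The constant diagram functor $\pi^*$ has an exact left adjoint, $\operatorname{hocolim}$.
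* The evaluations $X\mapsto X_j$ are exact and jointly detect zero objects. Each has a left adjoint $j_!$ and a right adjoint $j_*$, so it preserves products and coproducts.
* By the pointwise formula for Kan extensions, $(j_!B)_i=B$ for $i\ge j$ and $(j_*B)_i=B$ for $i\le j$, with identity transition maps. All other values are zero.
* The unit $X\to\pi^*\operatorname{hocolim}X$ gives a cocone $\lambda_i\colon X_i\to\operatorname{hocolim}X$, natural in $X$. For $X=j_!B$, the map $\lambda_j$ is invertible, because $\pi j=\mathrm{id}$. For $X=\pi^*B$, the map $\lambda_i$ is a split monomorphism, with the counit as retraction.

**Two known lemmas.** Proofs are in §4.

**Lemma 1** ([SSV, Proposition 5.4]). *For $I$ directed and $X\in\mathbb D(I)$, the natural map $\varinjlim_i\operatorname{Hom}(c,X_i)\to\operatorname{Hom}(c,\operatorname{hocolim}X)$ is bijective.*

**Lemma 2** (Krause; cf. [K, Corollary 2.5]). *Let $H$ be a coproduct-preserving homological functor from $\mathcal T$ to an AB5 category. Then $HX=\sum_{x\colon c\to X}\operatorname{im}H(x)$ for every $X$. In particular, $H$ kills phantom maps.*

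## 3. Proof of the theorem

### (1)⇒(2)

Let $J$ be the set of maps between compact objects that factor through an object of $\mathcal U$. (This ideal goes back to Krause [K]; compare [SS, §8].) Clearly $\mathcal V\subseteq J^\perp$.

Conversely, let $X\in J^\perp$ and let $\varphi\colon X\to\Sigma^nC$ with $n>0$. Take any $x\colon d\to X$, and let $U\xrightarrow{u}d\to V\to\Sigma U$ be the truncation triangle. Every composite $c\to U\xrightarrow{u}d$ lies in $J$, so $xu$ is phantom. Since $\Sigma^nC$ is pure-injective, $\varphi xu=0$. Hence $\varphi x$ factors through $V\in{}^{\perp_{>0}}C$, and so $\varphi x=0$. Thus $\varphi$ is itself phantom, and therefore zero. This shows $X\in{}^{\perp_{>0}}C=\mathcal V$.

### (2)⇒(3)

Let $\mathcal V=J^\perp$, and let $X\in\mathbb D(I)$ have values in $\mathcal V$. For $f\in J$, Lemma 1 gives $\operatorname{Hom}(f,\operatorname{hocolim}X)=\varinjlim\operatorname{Hom}(f,X_i)=0$.

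### (3)⇒(4)

**Coproducts.** Let $(V_s)_{s\in S}$ be objects of $\mathcal V$, and let $I$ be the poset of finite subsets of $S$. The values of $\bigoplus_s\{s\}_!V_s\in\mathbb D(I)$ are finite sums of the $V_s$, and its homotopy colimit is $\bigoplus_sV_s$. So $\mathbf t$ is smashing.

For any smashing t-structure, a coproduct of truncation triangles is a truncation triangle. Hence $\mathcal G$ has coproducts and $H^0$ preserves them.

**AB5.** It suffices to prove the following.

> **Claim.** Let $A\in\mathcal G$ be the sum of a directed family of subobjects $(A_i)_{i\in I}$. If $Q\subseteq A$ satisfies $Q\cap A_i=0$ for all $i$, then $Q=0$.

Indeed, given $B$ and $M_i$ as in (G), put $N=\sum(B\cap M_i)$. The modular law gives $B\cap(M_i+N)=N$. So the Claim applies to $A_i=(M_i+N)/N$ and $Q=(B\cap\sum M_i)/N$, and gives $B\cap\sum M_i=N$.

*Proof of the Claim.* Put
$$W=\prod_{j\in I}j_*(A/A_j)\in\mathbb D(I),\qquad R=\operatorname{hocolim}W.$$
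The values $W_i=\prod_{j\ge i}A/A_j$ are products in $\mathcal T$ of objects of $\mathcal V$, so they lie in $\mathcal V$. By (3), $R\in\mathcal V$.

By adjunction, the quotient maps $A\to A/A_j$ define a map $a\colon\pi^*A\to W$. Its value $a_i\colon A\to W_i$ has the quotient maps as components, so it vanishes on $A_i$. The map $r=\lambda_ia_i\colon A\to R$ does not depend on $i$, so it vanishes on every $A_i$. Since $R\in\mathcal V$, we have $\operatorname{Hom}(-,R)\cong\operatorname{Hom}_{\mathcal G}(-,H^0R)$ on $\mathcal G$. As $A=\sum A_i$, it follows that $r=0$.

Now restrict $a$ to $\pi^*Q$ and complete to a triangle
$$Z\to\pi^*Q\to W\to\Sigma Z.$$
Since $Q$ and $W_i$ lie in $\mathcal T^{\ge0}$, so does $Z_i$, and $H^0Z_i=\ker(Q\to H^0W_i)$. This kernel is zero, because the composite $Q\to W_i\to A/A_i$ is monic in $\mathcal G$. So $Z_i\in\mathcal T^{\ge1}$ for all $i$, and (3) gives $\operatorname{hocolim}Z\in\mathcal T^{\ge1}$.

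Therefore $\operatorname{Hom}(Q,\operatorname{hocolim}Z)=0$, and the map
$$\operatorname{Hom}(Q,\operatorname{hocolim}\pi^*Q)\longrightarrow\operatorname{Hom}(Q,R)$$
is injective. It sends the split monomorphism $\lambda_i\colon Q\to\operatorname{hocolim}\pi^*Q$ to $r|_Q=0$. Hence $Q=0$. This proves the Claim.

**Generators.** By Lemma 2, every object $A=H^0A$ of $\mathcal G$ is a sum of images of objects $H^0c$. So these objects form a set of generators, and $\mathcal G$ is a Grothendieck category.

### (4)⇒(1)

This is the argument of [NSZ, §4] and [AMV, Theorem 3.6]. Let $E$ be an injective cogenerator of $\mathcal G$. Since $H^0$ preserves coproducts, (N) gives an object $C$ with
$$\operatorname{Hom}(-,C)\cong\operatorname{Hom}_{\mathcal G}(H^0(-),E).$$
By Lemma 2, this functor kills phantom maps, so $C$ is pure-injective. It vanishes on $\mathcal U$, so $C\in\mathcal V$. Moreover, $\operatorname{Hom}(X,\Sigma^nC)=0$ if and only if $H^{-n}X=0$.

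Thus $X\in{}^{\perp_{>0}}C$ if and only if $H^mX=0$ for all $m<0$. This holds for $X\in\mathcal V$. Conversely, it implies that $\tau^{\le-1}X\cong\tau^{\le-2}X\cong\cdots$ lies in $\bigcap_n\Sigma^n\mathcal U=0$, so that $X\in\mathcal V$. Hence $\mathcal V={}^{\perp_{>0}}C$.

If also $\bigcap_n\Sigma^n\mathcal V=0$, the same argument with $\tau^{\ge0}X\cong\tau^{\ge1}X\cong\cdots$ gives $\mathcal U={}^{\perp_{\le0}}C$. So $C$ is cosilting in that case. ∎

**Remark.** The diagram $W$ is essentially Laking's coherent reduced product diagram for the filter of tails of $I$. The dual diagram is used to study exactness of limits in [PS, §2]. The point here is that adjunction alone produces both $W$ and the map $\pi^*A\to W$. No diagram in $\mathcal G$ has to be lifted to $\mathbb D(I)$.

## 4. Proofs of the two lemmas

**Proof of Lemma 1.** Both sides are coproduct-preserving homological functors of $X\in\mathbb D(I)$. By (D), the map is bijective for $X=j_!d$. These objects are closed under shifts. They are compact generators of $\mathbb D(I)$, because $\operatorname{Hom}(j_!d,X)=\operatorname{Hom}(d,X_j)$. Now apply (N). ∎

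The same proof works for any small filtered category $I$, with $(j_!B)_i=\bigoplus_{I(j,i)}B$. So the theorem is unchanged if filtered categories are allowed in (3).

Lemma 2 is usually proved in $\mathrm{Mod}\text{-}\mathcal T^c$. The following induction principle lets us stay inside $\mathcal T$. Given maps $v\colon Y\to Z$ and $z\colon c\to Z$, let $Y_z\to Y$ denote the fibre of the composite $Y\to Z\to\operatorname{cone}(z)$.

**Lemma 3.** *Let $\mathcal P\subseteq\mathcal T$ contain $\mathcal T^c$ and be closed under coproducts. Suppose that $Y\in\mathcal P$ whenever there is a map $v\colon Y\to Z$ such that $Z\in\mathcal P$ and $Y_z\in\mathcal P$ for all $z\colon c\to Z$. Then $\mathcal P=\mathcal T$.*

*Proof.* Write $\mathcal X*\mathcal Z$ for the class of objects $Y$ in triangles $X\to Y\to Z\to\Sigma X$ with $X\in\mathcal X$ and $Z\in\mathcal Z$. This operation is associative. Put
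$$\mathcal Q=\{X:X*\mathcal T^c\subseteq\mathcal P\},$$
so that $\mathcal T^c\subseteq\mathcal Q\subseteq\mathcal P$.

For a triangle $X\to Y\to Z\to\Sigma X$, the octahedral axiom gives $Y_z\in X*\mathcal T^c$. So the hypothesis yields $\mathcal Q*\mathcal P\subseteq\mathcal P$. Hence $\mathcal Q*\mathcal Q*\mathcal T^c\subseteq\mathcal P$, that is, $\mathcal Q$ is closed under extensions.

Next let $X_s\in\mathcal Q$. A map $c\to\bigoplus X_s$ factors through a finite subsum $X'\in\mathcal Q$. Its cone is the sum of an object of $X'*\mathcal T^c$ and the remaining $X_s$, so it lies in $\mathcal P$. Thus $\mathcal Q$ is closed under coproducts.

The objects with all shifts in $\mathcal Q$ therefore form a localising subcategory containing $\mathcal T^c$. Apply (N). ∎

**Proof of Lemma 2.** Let $\mathcal P$ be the class of objects for which the formula holds. It contains $\mathcal T^c$ and is closed under coproducts.

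Let $v\colon Y\to Z$ be as in Lemma 3. The subobjects $\operatorname{im}H(z)$ form a directed family with sum $HZ$. By (G), their preimages under $H(v)$ have sum $HY$. The preimage of $\operatorname{im}H(z)$ is
$$\ker\bigl(HY\to H\operatorname{cone}(z)\bigr)=\operatorname{im}(HY_z\to HY).$$
Since every $Y_z$ lies in $\mathcal P$, so does $Y$. By Lemma 3, $\mathcal P=\mathcal T$. ∎

## 5. Supplement: closure properties and degenerate t-structures

The theorem no longer depends on Laking's characterisation of definable subcategories. However, the tools above prove that as well.

**Proposition 4.** *Let $\mathcal D\subseteq\mathcal T$ be closed under products and directed homotopy colimits. Let $J$ be the set of maps $f$ between compact objects with $\operatorname{Hom}(f,\mathcal D)=0$. Then $J^\perp$ consists of the pure subobjects of objects of $\mathcal D$.*

*Proof.* Such pure subobjects clearly lie in $J^\perp$. We prove the converse.

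For a directed poset $I$ and objects $D_j\in\mathcal D$, the object $R=\operatorname{hocolim}\prod_jj_*D_j$ lies in $\mathcal D$. Any family of maps $h_j\colon X\to D_j$ defines a map
$$[h_j]=\lambda_i\circ(h_j)_{j\ge i}\colon X\to R,$$
independent of $i$, and $[h_j]g=[h_jg]$. If $h_j=0$ for all sufficiently large $j$, then $[h_j]=0$. For compact $X$ the converse holds, by Lemma 1. In particular, $[h_j]$ is a pure monomorphism if every $h_j$ is.

*Step 1. For every phantom $\varphi\colon Y\to D$ with $D\in\mathcal D$, there is a pure monomorphism $m\colon D\to D'$ with $D'\in\mathcal D$ and $m\varphi=0$.*

Let $\mathcal P$ be the class of $Y$ for which this holds for all $D$ and $\varphi$. It contains $\mathcal T^c$. We check the other hypotheses of Lemma 3.

Let $Y=\bigoplus_sY_s$ with $Y_s\in\mathcal P$. For each finite set $j$ of indices, composing finitely many pure monomorphisms gives one, $m_j\colon D\to D_j$, that kills $\varphi|_{Y_s}$ for all $s\in j$. Then $[m_j]$ kills every $\varphi|_{Y_s}$, and so kills $\varphi$.

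Now let $v\colon Y\to Z$ be as in Lemma 3. Let $j$ range over the finite sets of maps from compact objects to $Z$, and let $z_j\colon c_j\to Z$ be the induced map from the sum of their sources. Choose a pure monomorphism $m_j\colon D\to D_j$ that kills $\varphi$ on $Y_{z_j}$. Then $m_j\varphi$ factors through $Y\to\operatorname{cone}(z_j)$, so $m_j\varphi=\psi_jv$ for some $\psi_j$ with $\psi_jz_j=0$. Thus $[m_j]\varphi=[\psi_j]v$, and $[\psi_j]$ is phantom. Since $Z\in\mathcal P$, a further pure monomorphism kills $[\psi_j]$. So $Y\in\mathcal P$, and Lemma 3 completes Step 1.

*Step 2.* Let $X\in J^\perp$, let $x\colon c\to X$ be nonzero, and let $u\colon Y\to c$ be the fibre of $x$. Let $j$ range over the finite sets of maps from compact objects to $Y$, with induced maps $y_j\colon b_j\to Y$. Let $f_j\colon c\to d_j$ be the map to the cone of $uy_j$.

Since $x$ factors through $f_j$, we have $f_j\notin J$. So there is a nonzero $h_j\colon c\to D_j$ with $D_j\in\mathcal D$ and $h_juy_j=0$. Then $h=[h_j]$ is nonzero and $hu$ is phantom. Step 1 gives a pure monomorphism $m$ with $mhu=0$. Hence $0\ne mh=e_xx$ for some map $e_x$ from $X$ to an object of $\mathcal D$.

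The maps $e_x$, for all nonzero $x$, are the components of a pure monomorphism from $X$ to a product of objects of $\mathcal D$. ∎

**Corollary 5** (Laking [L, Theorem 3.11, (1)⇔(2)]). *A subcategory of $\mathcal T$ is definable if and only if it is closed under products, pure subobjects and directed homotopy colimits.*

*Proof.* Necessity follows from the definition and Lemma 1. Sufficiency is Proposition 4. ∎

**Corollary 6.** *An arbitrary t-structure $(\mathcal U,\mathcal V)$ on $\mathcal T$ is homotopically smashing if and only if $\mathcal V$ is definable.*

For algebraic $\mathcal T$ this is [SS, Remark 8.9], which uses a theorem of Šaroch on cotorsion pairs; see the introduction of [BH]. I know of no reference for general derivators.

*Proof.* The proof of (2)⇒(3) did not use nondegeneracy. For the converse, apply Proposition 4 to $\mathcal D=\mathcal V$. We must show $J^\perp\subseteq\mathcal V$. By the proposition, $J^\perp$ is closed under $\Sigma^{-1}$, since $\mathcal V$ is.

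Let $X_0\in J^\perp$. The proposition gives a triangle
$$X_1\xrightarrow{\varphi_0}X_0\to V_0\to\Sigma X_1$$
with $V_0\in\mathcal V$ and $\varphi_0$ phantom. Every map $d\to\Sigma X_1$ lifts to $V_0$, so $\Sigma X_1\in J^\perp$, and hence $X_1\in J^\perp$. Iterating, we obtain phantom maps $\varphi_n\colon X_{n+1}\to X_n$ with cones in $\mathcal V$.

Any map $u_0\colon U\to X_0$ with $U\in\mathcal U$ therefore lifts successively to maps $u_n\colon U\to X_n$ with $u_n=\varphi_nu_{n+1}$. Let $s$ be the endomorphism of $\prod X_n$ with components $\varphi_n\mathrm{pr}_{n+1}$. It is phantom, so $1-s$ induces the identity on each $\operatorname{Hom}(c,\prod X_n)$ and is invertible. But $(1-s)\circ(u_n)_n=0$, so $u_0=0$. Thus $X_0\in\mathcal V$. ∎
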